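\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{recall}[defi]{Recall}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\ord}{ord}

\title{Curves of every large genus with many points over $\F_{p^{2m+1}}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\F_q$, and let $A^-(q)=\liminf_{g\to\infty}N_q(g)/g$. For $q=p^{2m+1}$ with $p\geq7$ prime and $m\geq1$, we prove that $A^-(q)\geq 2p^{m+1}/(p+11)$. Hence the bound of Bassa, Beelen, Garcia and Stichtenoth for the upper limit of $N_q(g)/g$ holds in every large genus, up to a factor which tends to $1$ as $p$ grows. For cubic fields we get $A^-(p^3)\geq 2p-20$, which is Zink's bound up to an additive constant. The earlier method for reaching every genus, by double covers, loses at least a factor $2$.
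\end{abstract}

\section{Introduction.}

\textit{Setting.} By a curve over $\F_q$ we mean a smooth, projective, geometrically irreducible one. Let $N_q(g)$ be the maximal number of rational points on a curve of genus $g$ over $\F_q$, and put
$$A(q):=\limsup_{g\to\infty}\frac{N_q(g)}{g},\qquad A^-(q):=\liminf_{g\to\infty}\frac{N_q(g)}{g}.$$
One has $A(q)\leq\sqrt q-1$ (cf. \cite{DV}), with equality when $q$ is a square (cf. \cite{Ih}). For $q=p^{2m+1}$ with $p$ prime and $m\geq1$, the best published lower bound is
$$A(q)\geq\beta(q):=2\left(\frac1{p^m-1}+\frac1{p^{m+1}-1}\right)^{-1}.$$
It is due to Zink for $m=1$ (see \cite{Zi}) and to Bassa, Beelen, Garcia and Stichtenoth in general (see \cite{BBGS}, and \cite{Ge} for further families). These results provide curves for special values of the genus only.

In 1983, Serre asked whether $A^-(q)$ is positive (cf. \cite{Se}). After a first step in \cite{KWZ}, this was answered by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve (see \cite{E+}). They show that $A^-(q)\geq d\log q$ for an absolute constant $d>0$, and that $A^-(q)\geq(\sqrt q-1)/(2+\log4/\log q)$ when $q$ is a square. They reach the missing genera through double covers of curves with many points, using the fact that a double cover or its twist has at least as many points as the base. Since the genus doubles, this argument yields at most half of the ratio of the family to which it is applied. In particular, the bound $\beta(q)$ can give no more than $\beta(q)/2$ in this way.

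\medskip
\emph{Motivation and purpose.} Our aim is to carry the bound $\beta(q)$ over to every large genus without this loss. For $p\geq7$, we prove (Theorem \ref{main} and Corollary \ref{cor}) that
$$A^-(p^{2m+1})\geq\frac{2\,p^{m+1}}{p+11}>\Big(1-\frac{10}{p+11}\Big)\,\beta(p^{2m+1}).$$
The precise bound exceeds $\beta(q)/2$ for all $p\geq7$. We do not decide whether $A^-(q)=A(q)$, and we obtain nothing new for squares, for primes, or in characteristic at most $5$.

Our curves are covers of the line in which $(q+1)/2$ rational points split, and which are branched at two points, $\infty$ and $P$. Their equations contain many parameters. Above $\infty$, which accounts for most of the genus, the ramification does not depend on the parameters that we vary. Above $P$, the parameters decide how long each point keeps ramifying along a tower. This allows us to prescribe the genus digit by digit.

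Two ingredients come from earlier work. The equation $y-y^q=ay^r$ below is the torsion equation of the Drinfeld modules used in \cite{BBGS} and \cite{Ge}. Measuring ramification by the discs over which a cover splits goes back to Krasner (see \cite{De} and \cite{AS}, and \cite{Ke} for the $p$-adic counterpart). We prove what we need about both.

\medskip
\emph{Outline of the paper.} Section 2 explains how to read a different from Taylor expansions. Section 3 applies this above $\infty$. In section 4, we construct the curves and compute their genus. The parameters are chosen in section 5.

\medskip
\textit{Notation and preliminary remarks.} Fix a prime $p\geq7$ and an integer $m\geq1$. Put
$$r:=p^m,\qquad s:=p^{m+1},\qquad q:=rs,$$
so that $7r\leq s\leq r^2$. Let $k$ be an algebraic closure of $\F_q$ and $X$ the coordinate of the line. Fix a non-square $\omega\in\F_q$, call $P$ the point $X=\omega$, and put
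$$\pi:=X-\omega,\qquad U:=X^{(r+1)/2}\,(1-X^{(q-1)/2})=X^{(r+1)/2}-(X^{(s+1)/2})^r.$$
The polynomial $U$ vanishes at the $(q+1)/2$ squares of $\F_q$. Neither $U$ nor its derivative vanishes at $P$. All our covers are obtained by repeatedly solving an equation of one of the following two types, where $F$ is a function already constructed:
$$\mbox{(I)}\quad y-y^q=U\,F^r,\qquad\qquad\mbox{(II)}\quad y-y^q=U\,F^r\,y^r,\quad y\neq0.$$
They have degree $q$ and $q-1$ respectively, and they are \'etale wherever $F$ is regular. Where $UF^r$ vanishes, their solutions are the elements of $\F_q$ and of $\F_q^\times$ respectively.

\section{The setting: differents and Taylor expansions.}

In this section, $K=k((t))$ with $t=1/X$ or $t=\pi$, and $\Omega$ is the completion of an algebraic closure of $K$. The \emph{size} $\sz f$ of $f\in\Omega$ is the opposite of its valuation, normalized by $\sz t=-1$. The letters $L$, $L'$ denote finite separable extensions of $K$ in $\Omega$. They are totally ramified. If $\varpi$ is a uniformizer of $L$, we put
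$$e(L):=[L:K],\qquad\mu(L):=\frac{\ord_L(dX)+1}{e(L)}=-\sz\Big(\varpi\,\frac{dX}{d\varpi}\Big).$$
Thus $\mu(K)=-1$ at $\infty$ and $\mu(K)=1$ at $P$.

\begin{recall}\label{rec}
If $L\subset L'$, then $\mu(L')\geq\mu(L)$, with equality when $L'/L$ is tame (cf. \cite{SeCL} Chap. III). If a curve of genus $g$ is a separable cover of the line, unramified outside $\infty$ and $P$, then $2g-2=\deg(dX)$ is the sum of $e(L)\mu(L)-1$ over its completions $L$ at the $k$-points above $\infty$ and $P$.
\end{recall}

\subsection{Split extensions.}

The substitution $X\mapsto X+h$ extends uniquely from $K$ to a ring homomorphism $K^{sep}\to K^{sep}[[h]]$ which is the identity modulo $h$. We write it $f\mapsto f(X+h)=f+\Delta f$.

If $f=\sum c_i\varpi^i\in L$ with $c_i\in k$, put $f\langle x\rangle:=\sum c_i\varpi^i(1+x)^i$. This power series in $x$ converges for $\sz x<0$. The change of variable $h=X\langle x\rangle-X$ identifies $L[[x]]$ with $L[[h]]$, and $f\langle x\rangle$ with $f(X+h)$. Its linear coefficient has size $-\mu(L)$.

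Let $\sigma$ be a rational number. If $S=\sum S_ih^i$ converges on the closed disc $\sz h\leq-\sigma$, its \emph{norm} is $\max_i(\sz S_i-i\sigma)$. We write $S\sim S'$ when $S-S'$ has smaller norm than $S'$. We call $S$ \emph{pure} if $S\sim c\,h^{p^i}$ for some $c\in\Omega^\times$ and $i\geq0$. We denote by $\delta(f)$ the norm of $\Delta f$. Any statement on $\delta(f)$ includes the convergence of $\Delta f$ on the closed disc.

\begin{defi}
Let $\sigma\geq\mu(K)$ be rational. We say that $L$ is $\sigma$-split if, for all $f\in L$, the series $\Delta f$ converges on the open disc $\sz h<-\sigma$.
\end{defi}

\noindent The field $K$ is $\mu(K)$-split, so it suffices to check the condition on generators of $L/K$.

\begin{lemma}\label{split}
If $L$ is $\sigma_0$-split, then $\mu(L)\leq\sigma_0$. For every rational $\sigma>\sigma_0$, the series $x(h):=\Delta\varpi/\varpi$ satisfies $x(h)\sim x'(0)\,h$. So it identifies the disc $\sz h\leq-\sigma$ with the disc $\sz x\leq\mu(L)-\sigma$.
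\end{lemma}

\noindent\textbf{Proof:} For $h\in\Omega$ with $\sz h<-\sigma_0$, the map $f\mapsto f(X+h)$ embeds $L$ in $\Omega$. It preserves sizes on $K$, hence on $L$. So $1+x(h)$ has size $0$ on the whole open disc, and its $i$-th coefficient has size at most $i\sigma_0$. For $i=1$, this reads $\mu(L)\leq\sigma_0$. It also follows that $x(h)$ has negative norm on every smaller closed disc, where we can then evaluate the identity $h=X\langle x(h)\rangle-X$. Therefore the only zero of $x(h)$ is the simple zero $h=0$, and its linear term strictly dominates. $\square$

\begin{proposition}\label{break}
Let $L$ be $\sigma_0$-split and let $\sigma>\sigma_0$ be rational. Write $h=\eta H$ with $\sz\eta=-\sigma$, and let $T$ be the ring of power series in $H$ whose coefficients are integral in $\Omega$ and tend to $0$. Let $L'=L(y_1,\dots,y_j)$. Put $Z_0:=H$ and $\Delta y_i=\xi_iZ_i$, with $\xi_i\in\Omega^\times$. Assume that:
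\begin{enumerate}
\item for $1\leq i\leq j$, we have $\Phi_i(Z_i,Z_{i-1})=0$, where $\Phi_i\in T[Z,Z']$ has reduction $Z-a_iZ^{N_i}-b_iZ'^{R_i}$, with $a_i,b_i\in k^\times$ and $N_i>1$, $R_i\geq1$ powers of $p$;
\item the $p$-part of $[L':L]$ is at most $N:=N_1\cdots N_j$.
\end{enumerate}
Then $L'$ is $\sigma$-split, the $p$-part of $[L':L]$ is $N$, and
\begin{equation}\label{mu}
\mu(L')=\sigma-\frac{\sigma-\mu(L)}{N}.
\end{equation}
\end{proposition}

\noindent\textbf{Proof:} By the formal implicit function theorem, the $Z_i$ are power series in $H$ with integral coefficients. So $L'$ is $\sigma$-split.
\begin{enumerate}
\item \emph{We pass to the disc attached to $L'$.}\\
Let $x'$ be the variable attached to a uniformizer of $L'$. Then $x=\psi(x')$, where $\psi:=\varpi\langle x'\rangle/\varpi-1$. This series has integral coefficients and reduces to $(1+x')^{[L':L]}-1$. So its first coefficient of size $0$ is that of $x'^{N'}$, where $N'$ is the $p$-part of $[L':L]$. Its linear coefficient has size $\mu(L)-\mu(L')$.

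As $\mu(L)-\sigma<0$, there is a unique rational $\rho<0$ such that $\psi$ has norm $\mu(L)-\sigma$ on the disc $\sz x'\leq\rho$. By Lemma \ref{split}, $H$ has norm $0$ on this disc, and its dominant terms are those of a multiple of $\psi$. After rescaling $x'$, its reduction $\bar H$ is thus a nonconstant polynomial of degree at most $N'$.

\item \emph{We show that each $Z_i$ has norm at most $0$ on this disc.}\\
The series $Z_i=(y_i\langle x'\rangle-y_i)/\xi_i$ converges there and vanishes at $0$. Suppose that the claim holds for $Z_{i-1}$ and fails for $Z_i$. On suitable smaller discs, $Z_i$ has arbitrarily small positive norm. The term in $Z_i^{N_i}$ then strictly dominates all the other terms of $\Phi_i$, which is impossible.

\item \emph{We conclude.}\\
The reductions are polynomials satisfying $\bar Z_i-a_i\bar Z_i^{N_i}=b_i\bar Z_{i-1}^{R_i}$. If the right-hand side of such an equation is a $p$-th power, so is the unknown, and we can take the $p$-th root of the equation. Repeating this, we find polynomials $W_0=\bar H,W_1,\dots,W_j$ such that $\bar Z_i=W_i^{R_1\cdots R_i}$ and $W_i-a_i'W_i^{N_i}=b_i'W_{i-1}$, with $a_i',b_i'\in k^\times$.

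Hence $\bar H$ is a separable additive polynomial of degree $N$ in $W_j$. Since $\deg\bar H\leq N'\leq N$, we get $N'=N$ and $\deg W_j=1$. So the terms of degree $1$ and $N$ of $\psi$ are both dominant:
$$\mu(L)-\mu(L')+\rho=N\rho=\mu(L)-\sigma.$$
This gives \eqref{mu}. $\square$
\end{enumerate}

\subsection{The two types of equations.}

Let $a\in L$ have size $\varphi>0$, and let $V$ be the additive group of roots of $y-y^q=ay^r$. The Newton polygon shows that $V$ has $r-1$ elements of size $-\varphi/(r-1)$, which we call \emph{small}, and $q-r$ elements of size $\varphi/(q-r)$, which we call \emph{large}. The small roots and $0$ form a subgroup $V_0$.

\begin{lemma}\label{types}
Let $a\in L$ and let $\sigma$ be rational.
\begin{enumerate}
\item Let $y-y^q=a$.
\begin{enumerate}
\item If $\delta(a)<0$, then $\Delta y\sim\Delta a$.
\item Assume that $L$ is $\sigma_0$-split with $\sigma_0<\sigma$, that $\Delta a$ is pure and that $\delta(a)=0$. Then $L(y)$ is $\sigma$-split, has degree $q$ over $L$, and satisfies \eqref{mu} with $N=q$.
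\end{enumerate}
\item Assume that $\varphi=\sz a>0$, and let $y\in V-\{0\}$.
\begin{enumerate}
\item If $\delta(a)+r\sz y<-\varphi/(r-1)$, then $\Delta y\sim y^r\Delta a$.
\item Assume that $L$ is $\sigma_0$-split with $\sigma_0<\sigma$, that $\Delta a$ is pure and that
$$\delta(a)=-\varphi\,\Big(\frac1{r-1}+\frac1{s-1}\Big).$$
Then $L(y)$ is $\sigma$-split. Let $d$ be the prime-to-$p$ part of the denominator of $e(L)\sz y$. If $y$ is small, $[L(y):L]=d$. If $y$ is large, $[L(y):L]=rd$, all elements of $y+V_0$ are conjugate over $L$, and \eqref{mu} holds with $N=r$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:}
\begin{enumerate}
\item We have $\Delta y-(\Delta y)^q=\Delta a$. In case (a), $\Delta y=\sum_{i\geq0}(\Delta a)^{q^i}$. In case (b), apply Proposition \ref{break} with $j=1$ and $\xi_1=1$.
\item We have $\Delta y=y^r\Delta a+a(X+h)(\Delta y)^r+(\Delta y)^q$. In case (a), $\delta(a)<\varphi$, and the additive map $S\mapsto a(X+h)S^r+S^q$ is a contraction on the series of norm at most $\delta(a)+r\sz y$. The claim follows.

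In case (b), the small roots satisfy the hypothesis of (a). Let $y$ be large. Wild inertia preserves leading terms, so it moves $y$ inside $y+V_0$. Hence the $p$-part of $[L(y):L]$ is at most $r$. Choose $\xi_1$ of size $-\varphi/(r-1)$. The equation for $Z_1=\Delta y/\xi_1$ reduces to $Z_1-a_1Z_1^r=b_1H^{R_1}$, so Proposition \ref{break} applies with $N=r$. In particular, wild inertia is transitive on $y+V_0$.

Finally, the Galois group of $L$ acts on the leading term of $y$ through a character of order $d$. Two small roots with the same leading term are equal, and two large ones are congruent modulo $V_0$. This gives the degrees. $\square$
\end{enumerate}

\begin{lemma}\label{irred}
Let $a$ be a nonconstant function on a curve over $k$. Assume that, at every pole of $a$, inertia permutes transitively the elements of each nontrivial coset of $V_0$, in the sense that they are all conjugate over the completion. Then $1-y^{q-1}-ay^{r-1}$ is irreducible over the function field.
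\end{lemma}

\noindent\textbf{Proof:} We work in the splitting field. Each pole of $a$ in this field defines a subgroup $V_0\subset V$ of order $r$. Call $\mathcal V$ the set of these subgroups. Outside the poles of $a$, the nonzero roots are units.

A nonzero root lying in every member of $\mathcal V$ would have zeroes and no pole. So the members of $\mathcal V$ have trivial intersection. Let $W$ be their sum. At a pole of $a$, the product of the nonzero elements of $W$ has size $\varphi\,(|W|-q)/(q-r)$, where $\varphi$ is the size of $a$. For the same reason, $W=V$.

Write $y\approx y'$ for conjugate roots. We show that $y\approx y'$ whenever $y,y'\neq0$ and $y-y'\in V_0$, with $V_0\in\mathcal V$. By hypothesis, we may suppose that $y,y'\in V_0$. If some $V_1\in\mathcal V$ contains neither of them, choose $v\in V_1-V_0$. Then $y\approx y+v\approx y'+v\approx y'$. Otherwise, choose $V_1\not\ni y$ and $V_2\not\ni y'$ in $\mathcal V$. Then $y'\in V_1$ and $y\in V_2$, so $y+y'$ lies in neither. The previous case gives $y\approx y+y'\approx y'$.

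As $W=V$, any two nonzero roots are joined by a sequence of distinct roots whose consecutive differences lie in members of $\mathcal V$. If it contains three consecutive terms $y,0,y'$, replace $0$ by $y+y'$, or delete it when $y+y'=0$. So all nonzero roots are conjugate. $\square$

\section{A study of the ramification above $\infty$.}

In this section, $t=1/X$. Put
$$\theta:=\frac{q+r}{2(r-1)},\qquad\sigma(\tau):=\theta+\frac{r-1}2+\tau,\qquad\eps(f):=\delta(f)+\theta,$$
where $\tau\geq2r$ is rational and $\delta$ is computed for $\sigma=\sigma(\tau)$. We say ``split at $\tau$'' for ``$\sigma(\tau)$-split''. Note that $\sz U=(r-1)\theta$ and that $r<\theta<r+r^2$.

As $\sigma>\theta$, the series $(\Delta X^{(s+1)/2})^r$ has norm less than $-\sigma$. So $\Delta U\sim\frac12X^{(r-1)/2}h$, which has norm $-\theta-\tau$. Let $a=UF^r$, where $\sz F\geq0$ and $\delta(F)<\sz F$. Then
\begin{equation}\label{two}
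\Delta a=\Delta U\cdot F(X+h)^r+U\,(\Delta F)^r.
\end{equation}
The first term is pure. After adding $\theta$, the norms of the two terms are respectively
\begin{equation}\label{norms}
r\sz F-\tau\qquad\mbox{and}\qquad r\,\eps(F).
\end{equation}

The solutions of (I) have size $\frac12+\frac{1+2\sz F}{2s}$. The large solutions of (II) have size $\gamma(F):=\frac12+\frac{1+\sz F}{s-1}$. Since $s\geq49$, these sizes lie in $(\frac12,\frac47]$ as soon as $\sz F\leq3$ for (I), and $\sz F\leq\frac{15}7$ for (II). This will always be the case. Put
$$\kappa(F):=\gamma(F)+\frac{\sz F}{r-1}.$$
The equalities required in parts 1(b) and 2(b) of Lemma \ref{types} read $\eps(a)=\theta$ and $\eps(a)=-r\kappa(F)$ respectively.

\begin{defi}
Let $u\in\{2,3\}$. A chain of weight $u$ is a sequence $y_0,y_1,\dots$ in $K^{sep}$, with multipliers $f_1,f_2,\dots$ in $K^{sep}$, such that:
\begin{enumerate}
\item for $i\geq1$, $y_i$ solves (I) with $F=f_i\,y_{i-1}$;
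\item $\sz y_0=u-1$, $\sz f_i\in\{0,1\}$ for all $i$, and $\sz f_i=1$ for $i\leq3$;
\item $\eps(y_0)\leq-r$ and $\eps(f_i)\leq-r$ whenever $\tau\geq ur$.
\end{enumerate}
We attach to it the decreasing affine functions
$$E_1(\tau):=ur-\tau,\qquad E_i(\tau):=r\,(\sz f_i+E_{i-1}(\tau))\quad(i\geq2),$$
and we define $\tau_i$ by $E_i(\tau_i)=\theta$.
\end{defi}

\begin{proposition}\label{chain}
Consider a chain of weight $u$.
\begin{enumerate}
\item If $\tau\geq ur$ and $-3<E_j(\tau)<\theta$, then $\Delta y_j$ is pure and $\eps(y_j)=E_j(\tau)$.
\item Let $L$ contain $y_0$ and the $f_i$, and assume that $L$ is split at $ur$. Put $L_j:=L(y_1,\dots,y_j)$. Then $L_2$ is split at $ur$, and $ur<\tau_3<\tau_4<\cdots$. For $j\geq3$, the field $L_j$ is split at $\tau_j$, has degree $q$ over $L_{j-1}$, and
$$\mu(L_j)=\sigma(\tau_j)-\frac{\sigma(\tau_j)-\mu(L_{j-1})}q.$$
\end{enumerate}
\end{proposition}

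\noindent\textbf{Proof:} Put $F_i:=f_iy_{i-1}$ and $a_i:=UF_i^r$. Assume that $\tau\geq ur$ and $-3<E_j(\tau)\leq\theta$. As $E_{i-1}=E_i/r-\sz f_i$, we have $-3<E_i(\tau)<\theta$ for all $i<j$. We show by induction on $i\leq j$ that $\Delta a_i$ is pure, with $\eps(a_i)=E_i(\tau)$. By Lemma \ref{types}, the same then holds for $y_i$ whenever $E_i(\tau)<\theta$.

We use $\Delta F_i=f_i(X+h)\,\Delta y_{i-1}+y_{i-1}\,\Delta f_i$. For $i=1$, we get $r\eps(F_1)\leq r(2-r)<-3$. So the first term of \eqref{two} dominates, and it gives $E_1(\tau)$. For $i\geq2$, we have $\sz y_{i-1}+\eps(f_i)\leq\frac47-r<-3$. Thus $\Delta F_i$ is pure, with $\eps(F_i)=\sz f_i+E_{i-1}(\tau)$. Moreover $r\sz F_i-\tau\leq\frac{11}7r-2r\leq-3$. So the second term of \eqref{two} dominates, and it gives $E_i(\tau)$. This proves the first point.

At $\tau=ur$, we have $E_1=0$, $E_2=r<\theta$ and $E_3=r+r^2>\theta$. Hence $L_2$ is split at $ur$, and $\tau_3>ur$. As $E_{j+1}(\tau_j)>\theta$, we have $\tau_{j+1}>\tau_j$. At $\tau=\tau_j$, the series $\Delta a_j$ is pure and $\eps(a_j)=\theta$, so Lemma \ref{types} 1(b) applies. $\square$

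\section{Construction of the curves.}

\subsection{An auxiliary curve.}

Put $J:=q^{q+4}$ and $I:=J+3$. Let $l\geq0$ and $M>I+l$ be integers. Starting from $b_0:=X$, we define the following \emph{coordinates}:

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
coordinate & range & type & $F$\\
\hline\hline
$b_i$ & $1\leq i\leq I$ & (I) & $\pi\,b_{i-1}$\\
\hline
$b_i$ & $I<i\leq M$ & (I) & $b_{i-1}$\\
\hline
$c_i$ & $I<i\leq I+l$ & (II) & $b_i$\\
\hline
\end{tabular}
\end{center}
\medskip

The equations for $b_1$ and $b_2$ define an \'etale cover of the affine line. We keep its connected component through the rational point $(X,b_1,b_2)=(\omega,0,0)$. This component is geometrically irreducible, and it defines a curve $B_2$.

\begin{proposition}\label{aux}
\begin{enumerate}
\item The remaining equations define a curve $B$ of degree $q^{M-2}(q-1)^l$ over $B_2$.
\item At each point of $B$ above $\infty$, every coordinate $v$ satisfies $\sz v\leq\frac47$, and $\eps(v)\leq-r$ for all $\tau\geq3r$. In particular, the completion is split at $3r$.
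\end{enumerate}
\end{proposition}

\noindent\textbf{Proof:}
\begin{enumerate}
\item Above $\infty$, the $b_i$ form a chain of weight $2$. By Proposition \ref{chain} applied to $L=K$, the steps $b_3,\dots,b_M$ are totally ramified of degree $q$, and the resulting completions are split at $\tau_M$.

For $I<i\leq I+l$, we have $\frac12<\kappa(b_i)\leq\frac23$. Define $\tau_i'$ by $E_i(\tau_i')=-\kappa(b_i)$. Then $E_M(\tau_i')=-r^{M-i}\kappa(b_i)$, so that
$$\tau_M<\tau'_{I+l}<\cdots<\tau'_{I+1}.$$
At $\tau=\tau_i'$, the series $\Delta b_i$ is pure and $\eps(b_i)=-\kappa(b_i)$. Besides, $r\sz b_i-\tau\leq\frac47r-2r<-r\kappa(b_i)$. By \eqref{norms}, $\Delta(Ub_i^r)$ is pure and $\eps(Ub_i^r)=-r\kappa(b_i)$.

We now adjoin the $c_i$ by decreasing values of $i$. At each step, Lemma \ref{types} 2(b) applies at every point above $\infty$, and the new completions are split at $\tau_i'$. By Lemma \ref{irred}, each step is geometrically irreducible.

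\item The sizes were computed in section 3. Let $\tau\geq3r$. By induction, the function $F$ defining $b_i$ satisfies $\sz F\leq2$ and $\eps(F)\leq1-r$. So $\eps(b_i)\leq\max\{2r-\tau,\,r(1-r)\}\leq-r$. Then \eqref{norms} gives $\eps(Ub_i^r)\leq-2r$, and Lemma \ref{types} 2(a) gives $\eps(c_i)\leq-2r+\frac47r\leq-r$. $\square$
\end{enumerate}

\subsection{The curves and their genus.}

\begin{defi}
A function on $B$ is admissible if it is the sum of $\pi$, a constant of $\F_q$ and an $\F_q$-linear combination of the coordinates $b_i$ $(i\geq1)$ and $c_i$.
\end{defi}

\noindent By Proposition \ref{aux}, an admissible function $w$ satisfies $\sz w=1$ at every point above $\infty$, and $\eps(w)\leq-r$ for $\tau\geq3r$.

Let $n\geq3$ and let $w_1,\dots,w_n,w,w'$ be admissible. We define a cover $C$ of $B$ by
\begin{equation}\label{curve}
z_0:=X^2+\frac1\pi,\qquad z_j-z_j^q=U\,(w_j\,z_{j-1})^r\quad(1\leq j\leq n),
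\end{equation}
followed by one equation of type (II), with $F=w\,z_n+w'z_n^2$.

For a $k$-point $Q$ of $B$ above $P$, let $j(Q)$ be the largest $j\in\{0,\dots,n\}$ such that $w_1,\dots,w_j$ do not vanish at $Q$. We say that $Q$ is
\begin{itemize}
\item of \emph{kind $2$} if $j(Q)=n$ and $w'(Q)\neq0$;
\item of \emph{kind $1$} if $j(Q)=n$, $w'(Q)=0$ and $w(Q)\neq0$.
\end{itemize}
For $i\in\{1,2\}$, let $n_i$ be the number of points of kind $i$, and put
$$d_i:=r+s-2+i\,\big(r(q-1)-2\big).$$
Finally, put $\sigma_\infty:=\sigma(3r+\frac r{r-1})$, and write $\deg B$ for the degree of $B$ over the line.

\begin{proposition}\label{genus}
Assume that $j(Q)=n$ for at least one $Q$. Then $C$ is a curve of degree $D:=(q-1)\,q^n\deg B$ over the line, with at least $\frac{q+1}2D$ rational points. Its genus $g$ satisfies
\begin{equation}\label{gen}
2g-2=\Sigma_\infty+r(q-1)\sum_Q\big(q^n-q^{n-j(Q)}\big)+n_1d_1+n_2d_2,
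\end{equation}
where $\Sigma_\infty$ depends only on $B$, $w_1$, $w_2$ and $n$. Moreover, $\Sigma_\infty/D$ tends to $\sigma_\infty$ as $n\to\infty$, uniformly in all the other data.
\end{proposition}

\noindent\textbf{Proof:} Call $C_j$ the cover of $B$ defined by $z_1,\dots,z_j$.
\begin{enumerate}
\item \emph{We study $C_n$ above $P$.}\\
Here $t=\pi$, and the completion of $B$ at $Q$ is $K$. A function $f$ regular at $Q$ satisfies $\delta(f)\leq-\sigma$. For $j\leq j(Q)$, we have $\sz z_j=s^{-j}$. If $j=j(Q)<n$, then $w_{j+1}z_j$ is integral. So all the later steps, the last one included, are unramified above $Q$.

Take $\sigma=r$ and $j=j(Q)\geq1$. For the first step, the first term of \eqref{two} is pure of norm $r-\sigma$, and the second one has norm at most $r(2-\sigma)<-1$. For $2\leq i\leq j$, we have
\begin{equation}\label{atP}
\Delta z_i-(\Delta z_i)^q=(Uw_i^r)(X+h)\,(\Delta z_{i-1})^r+z_{i-1}^r\,\Delta(Uw_i^r).
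\end{equation}
Here $Uw_i^r$ is a unit, and the last term has norm at most $r/s-\sigma<-1$. So Proposition \ref{break} applies to $K(z_1,\dots,z_j)$, with $\xi_i=1$ and $N_i=q$. This field is $r$-split, has degree $e=q^j$, and satisfies
$$e\mu-1=r\,(q^j-1).$$
Thus $C_n$ has $q^{n-j(Q)}$ points above $Q$, and they contribute $r(q^n-q^{n-j(Q)})$ to $\deg(dX)$. As some $Q$ is totally ramified, $C_n$ is geometrically irreducible.

\item \emph{We study the last step above $P$.}\\
If $Q$ is of neither kind, then $F$ is integral and the step is unramified. Assume that $Q$ is of kind $i$. Let $L$ be the completion of $C_n$ above $Q$, with invariants $e=q^n$ and $\mu$. Put $\alpha:=s^{-n}$. Then $\sz F=i\alpha$, so $\varphi=\sz(UF^r)=ri\alpha$. Take
$$\sigma:=r+\frac{r\,\chi}{q^n},\qquad\mbox{where}\quad\chi:=i-1+\frac i{r-1}+\frac i{s-1}<2.$$
The error terms of the first point still have norm less than $-1$. So \eqref{atP} and Lemma \ref{types} 1(a) show that each $\Delta z_j$ is pure, of norm $r^{j-1}(r-\sigma)>-1$. In particular, $\delta(z_n)=-\alpha\chi$. Now
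\begin{equation}\label{DF}
\Delta F=\big(w(X+h)+w'(X+h)\,(2z_n+\Delta z_n)\big)\,\Delta z_n+z_n\Delta w+z_n^2\Delta w'.
\end{equation}
Hence $\Delta F$ is pure of norm $(i-1-\chi)\alpha$. The first term of \eqref{two} has norm $\varphi-\sigma<-1$, so $\Delta(UF^r)$ is pure of norm $r(i-1-\chi)\alpha=-\varphi\,(\frac1{r-1}+\frac1{s-1})$. Lemma \ref{types} 2(b) applies.

The number $e\sz y$ equals $-i\,r^{n+1}/(r-1)$ for a small root and $i\,r^n/(s-1)$ for a large root. So the small roots give $i$ points of $C$, and so do the large ones. By \eqref{mu}, these $2i$ points contribute
$$(r-1)\,e\mu+(s-1)\big(e\mu+(r-1)\,e\sigma\big)-2i.$$
Since $e\sigma=e\mu+r-1+r\chi$, this equals
$$(q-1)\,e\mu+(r-1)(s-1)(ir-1)+ir(r+s-2)-2i=(q-1)(e\mu-1)+d_i.$$
This accounts for all the terms of \eqref{gen} except $\Sigma_\infty$, which we define as the contribution of the points above $\infty$.

\item \emph{We study $C$ above $\infty$.}\\
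The $z_j$ form a chain of weight $3$, all of whose multipliers have size $1$. Therefore
\begin{equation}\label{En}
E_j(\tau)=r^{j-1}\Big(3r+\frac r{r-1}-\tau\Big)-\frac r{r-1}.
\end{equation}
Proposition \ref{chain} applies over each completion of $B$.

The size $\alpha:=\sz z_n\in(\frac12,\frac47]$ depends only on $n$, and $\sz F=1+2\alpha\leq\frac{15}7$. So $\frac12<\kappa(F)\leq\frac{13}{14}$ and $r\kappa(F)\leq\frac47r+\frac52$. Define $\tau_*$ by
$$E_n(\tau_*)=-\kappa(F)-1-\alpha\in[-\tfrac52,-2).$$
By \eqref{En}, $\tau_*>3r+\frac r{r-1}>\tau_n$. At $\tau=\tau_*$, the series $\Delta z_n$ is pure and $\eps(z_n)=E_n(\tau_*)$. After adding $\theta$, the last two terms of \eqref{DF} have norm at most $\frac87-r<-\kappa(F)$. So $\Delta F\sim2w'z_n\Delta z_n$ is pure, with $\eps(F)=-\kappa(F)$. Furthermore,
$$r\sz F-\tau_*<-\tfrac67r-1<-\tfrac47r-\tfrac52\leq-r\kappa(F).$$
By \eqref{norms}, Lemma \ref{types} 2(b) applies with $\sigma=\sigma(\tau_*)$.

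\item \emph{We conclude.}\\
By points 2 and 3, the hypothesis of Lemma \ref{irred} holds at every pole of $UF^r$. So $C$ is geometrically irreducible. The $(q+1)/2$ zeroes of $U$ in $\F_q$ split completely at each step, which gives the rational points.

The numbers $\tau_j$, $\tau_*$ and the sizes of the roots of the last equation do not depend on the admissible functions. So Proposition \ref{chain} and Lemma \ref{types} 2(b) determine the points of $C$ above $\infty$, with their invariants $e$ and $\mu$, from those of $C_2$ and from $n$. Thus $\Sigma_\infty$ depends only on $B$, $w_1$, $w_2$ and $n$.

At the points of $C_2$ above $\infty$, we have $-1\leq\mu\leq\sigma(3r)$, by Recall \ref{rec} and Lemma \ref{split}. By \eqref{En}, both $\sigma(\tau_n)$ and $\sigma(\tau_*)$ tend to $\sigma_\infty$. The recursions for $\mu$ then show that $\mu$ tends to $\sigma_\infty$ uniformly at all the points of $C$ above $\infty$. There are at most $D/q^{n-2}$ such points. Hence $\Sigma_\infty/D\to\sigma_\infty$. $\square$
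\end{enumerate}

\section{Realization of every large genus.}

\subsection{Choice of the admissible functions.}

We say that a point $Q$ of $B$ above $P$ \emph{survives} $w_1,\dots,w_j$ if none of them vanishes at $Q$. As $\pi(P)=0$, the value at $Q$ of an admissible function is that of an arbitrary affine form in the coordinates. We choose the functions in three stages.

\medskip
\noindent\emph{First stage.} Let $B_I$ be the curve defined by $b_1,\dots,b_I$. Its fibre above $P$ is a subset of $\F_q^I$. For $1\leq i\leq J$, it contains the point $P_i$ at which $b_{i+2}=1$ and all the other coordinates, including $b_I$, are zero.

For any other point $P'$ of this fibre, there is an affine form which vanishes at $P'$ and at no $P_i$. This is clear if $P'$ is outside the affine span of the $P_i$. Otherwise, $P'$ has at least two nonzero barycentric coordinates. As $q>2$, we can then assign nonzero values to the $P_i$ in such a way that the value at $P'$ is zero.

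Adding $\pi$ to these forms, we obtain $w_1,\dots,w_{n_0}$. They are chosen once and for all, and $n_0\geq3$. The surviving points are those above $P_1,\dots,P_J$.

\medskip
\noindent\emph{Second stage.} Denote by $v_1,\dots,v_R$ the coordinates $b_{I+1},\dots,b_M,c_{I+1},\dots,c_{I+l}$, in this order. Let $q_\rho\in\{q,q-1\}$ be the degree of the equation of $v_\rho$, and put $D_\rho:=\prod_{i>\rho}q_i$. The \emph{standard value} of $v_\rho$ is $0$ for type (I) and $1$ for type (II).

Consider the points of $B$ above $P_i$ at which $v_1,\dots,v_{\rho-1}$ are standard. The function $F$ defining $v_\rho$ vanishes there. So $v_\rho$ takes each value of $\F_q$, or of $\F_q^\times$ for type (II), at exactly $D_\rho$ of these points.

Fix two distinct elements $\lambda,\lambda'$ of $\F_q-\{0,1\}$, and integers $t_1,\dots,t_R$ in $\{0,\dots,J\}$. For $\rho=1,\dots,R$ in turn, we append a block of $q$ admissible functions:
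\begin{itemize}
\item first, $q-2$ functions $\pi+v_\rho-\zeta$, where $\zeta$ runs in a fixed order over the non-standard values other than $\lambda$ (one value is repeated for type (II));
\item then the function $\pi+v_\rho-\lambda+(\lambda-\lambda')\sum_{t_\rho<i\leq J}b_{i+2}$;
\item last, the function $\pi+v_\rho-\lambda$.
\end{itemize}
Above $P_i$, the value of the second item is $v_\rho-\lambda$ if $i\leq t_\rho$, and $v_\rho-\lambda'$ otherwise. The points with $v_\rho=\lambda'$ have already been removed by the first item.

Whatever $t_\rho$ is, the points surviving block $\rho$ are those above $P_1,\dots,P_J$ at which $v_1,\dots,v_\rho$ are standard. The only effect of $t_\rho$ is that $t_\rho D_\rho$ points have $j(Q)=n_0+\rho q-2$ instead of $n_0+\rho q-1$.

\medskip
\noindent\emph{Third stage.} We append $\iota$ copies of $\pi+1$, where $0\leq\iota\leq q$. So $n=n_0+Rq+\iota$. Exactly $J$ points satisfy $j(Q)=n$, one above each $P_i$. The functions $w$ and $w'$ can take arbitrary values of $\F_q$ at these points. So $n_1$ and $n_2$ can be any nonnegative integers with $n_1+n_2\leq J$.

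\medskip
The degree $D$ depends only on $(M,l,\iota)$. Let $g_0=g_0(M,l,\iota)$ be the genus of $C$ when all the $t_\rho$, $n_1$ and $n_2$ are zero.

\begin{proposition}\label{interval}
There are constants $\eta>0$ and $c>0$, depending only on $q$ and the fixed choices above, with the following property. For all $(M,l,\iota)$, every integer of $[g_0-\eta D+c,\ g_0]$ is the genus of one of the curves $C$ of degree $D$.
\end{proposition}

\noindent\textbf{Proof:} As $w_1$ and $w_2$ are fixed, $\Sigma_\infty$ does not depend on the $t_\rho$, $n_1$ or $n_2$. So \eqref{gen} reads
$$g=g_0-\sum_{\rho=1}^Rt_\rho\,\Gamma_\rho+n_1\frac{d_1}2+n_2\frac{d_2}2,\qquad\Gamma_\rho:=\frac{r\,(q-1)^2}2\,q^{(R-\rho)q+\iota+1}\,D_\rho.$$
\begin{enumerate}
\item \emph{The $t_\rho$ give the multiples of $\Gamma_R$.}\\
Each ratio $\Gamma_{\rho-1}/\Gamma_\rho=q^q\,q_\rho$ is an integer not exceeding $J$. So $\sum t_\rho\Gamma_\rho$ represents every multiple of $\Gamma_R$ in $[0,\Gamma_1]$.

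\item \emph{The integers $n_1$ and $n_2$ give all the classes modulo $\Gamma_R$.}\\
Since $d_1=s(r^2+1)-4\equiv2\bmod4$, the integer $d_1/2$ is odd. The integer $(d_2-d_1)/2=r(q-1)/2-1$ is divisible by no odd prime factor of $r(q-1)$. So $d_1/2$ and $d_2/2$ generate $\mathbb Z/\Gamma_R\mathbb Z$. As $2\Gamma_R\leq J$, all pairs with $0\leq n_1,n_2<\Gamma_R$ are allowed.

\item \emph{We conclude.}\\
Put $c:=Jd_2/2$ and let $g\in[g_0-\Gamma_1+c,\,g_0]$ be an integer. Choose $n_1,n_2$ such that $g_0-g+(n_1d_1+n_2d_2)/2$ is a multiple of $\Gamma_R$. This multiple lies in $[0,\Gamma_1]$, so $g$ is attained. Finally, $\deg B=qD_1\deg B_I$, so the ratio
$$\eta:=\frac{\Gamma_1}D=\frac{r\,(q-1)}{2\,q^{\,q+n_0}\deg B_I}$$
does not depend on $(M,l,\iota)$. $\square$
\end{enumerate}

\subsection{The lower bound.}

\begin{theorem}\label{main}
Let $p\geq7$ be a prime, $m\geq1$, $r=p^m$ and $q=p^{2m+1}$. Then
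$$A^-(q)\ \geq\ \frac{2\,(q+1)}{\dfrac{q+r}{r-1}+9r+2}.$$
\end{theorem}

\noindent\textbf{Proof:}
\begin{enumerate}
\item \emph{We show that $g_0/D$ converges as $M\to\infty$, uniformly in $l$ and $\iota$.}\\
By \eqref{gen},
$$\frac{2g_0-2}D=\frac{\Sigma_\infty}D+r-\frac r{\deg B}\sum_Qq^{-j(Q)}.$$
Fix $j$. Once $M$ is large, the functions $w_1,\dots,w_{j+1}$ do not depend on $(M,l,\iota)$, and they come from a fixed quotient of $B$. As $B$ is \'etale above $P$, the proportion of points $Q$ with $j(Q)=j$ is then constant. The points with $j(Q)>j$ contribute less than $rq^{-j}$ to the last term. Together with Proposition \ref{genus}, this shows that $g_0/D$ tends to a limit $G$, where
$$0<2G\leq\sigma_\infty+r\leq\theta+\tfrac92\,r+1.$$

\item \emph{We show that the degrees $D$ are dense enough.}\\
We have $D=D_*\,(q-1)^l\,q^{\,ql+(q+1)(M-I)+\iota}$, where $D_*$ is a constant. For fixed $l$, the degree $D$ therefore takes the value $D_*(q-1)^lq^i$ for every large $i$. The number $\log(q-1)/\log q$ is irrational. So, given $\epsilon>0$, there is an $l_0$ such that, for all large $x$, the interval $[x,(1+\epsilon)x]$ contains a degree $D$ with $l\leq l_0$. For these degrees, $M$ tends to infinity with $x$.

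\item \emph{We conclude.}\\
Decreasing $\eta$ in Proposition \ref{interval} if necessary, we may assume that $\eta<G$. Let $g$ be a large integer. By the second point, we can choose $(M,l,\iota)$, with $M$ large, such that
$$\Big(G-\frac{2\eta}3\Big)D\leq g\leq\Big(G-\frac\eta3\Big)D.$$
By the first point, $g$ lies in $[g_0-\eta D+c,\,g_0]$. So $g$ is the genus of a curve $C$ of degree $D$, and
$$\frac{N_q(g)}g\geq\frac{(q+1)\,D}{2g}\geq\frac{q+1}{2G}\geq\frac{q+1}{\theta+\frac92r+1}.\qquad\square$$
\end{enumerate}

\begin{corollary}\label{cor}
Let $p\geq7$ be a prime, $m\geq1$ and $q=p^{2m+1}$.
\begin{enumerate}
\item We have $A^-(q)\geq\dfrac{2\,p^{m+1}}{p+11}>\dfrac{p+1}{p+11}\,\beta(q)$.
\item We have $A^-(q)>\beta(q)/2$.
\item We have $A^-(p^3)\geq2p-20$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Proof:} Call $\Theta$ the denominator in Theorem \ref{main}.
\begin{enumerate}
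\item As $\frac{q+r}{r-1}=s+\frac{(p+1)r}{r-1}\leq s+r+3$, we have $\Theta\leq s+11r=r(p+11)$. Besides, $\beta(q)<2/(\frac1r+\frac1s)=2s/(p+1)$.
\item As $\frac{q-r}{r-1}\geq s+p-1>7r+2$, we have $\Theta<\frac{2q}{r-1}+2r<2(q+1)(\frac1{r-1}+\frac1{s-1})$.
\item For $m=1$, we have $\Theta\leq p^2+10p+5$, and $(2p-20)(p^2+10p+5)<2p^3$. $\square$
\end{enumerate}

\end{document}
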